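\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\mathrm{red}}
\numberwithin{equation}{section}

\begin{document}

\title[Generic presentations and arithmetical invariants]{A short proof that generic presentations force equal catenary and tame degrees, with a supplement on numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco, Garc\'ia-S\'anchez and Geroldinger proved that the catenary degree, the $\omega$-invariant and the tame degree of a monoid coincide when its tame degree is attained on a direct factor with a generic presentation. We derive this theorem directly from the definitions. We also give a short proof of their theorem on unions of sets of lengths, in a form which characterizes the numerical monoids whose unions are eventually arithmetical progressions.
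\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A presentation of an atomic monoid is a set of substitution rules by which any factorization of an element can be turned into any other. The catenary degree $\mathsf c(S)$, the $\omega$-invariant $\omega(S)$ and the tame degree $\mathsf t(S)$ measure, in different ways, how many atoms have to be exchanged at once. The link between the catenary degree and presentations was established in \cite{CGLPR}. The main theorem of Blanco, Garc\'ia-S\'anchez and Geroldinger \cite[Theorem 5.6]{BGG} concerns generic presentations, the minimal presentations in which every relation involves every atom. It states that they force $\mathsf c(S)=\omega(S)=\mathsf t(S)$. For numerical monoids with three atoms, the equality $\mathsf c(S)=\mathsf t(S)$ was studied further in \cite{GV}, and the theorem is used in \cite{GM} to rule out polynomial formulas for these invariants. We know of no proof other than the original one.

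The purpose of this note is to give a simpler proof of that theorem in its full generality (Theorem \ref{main}). It rests on two observations. A single application of a relation with full support brings in any missing atom, and this bounds the tame degree from above. Deleting one relation from a generic presentation shows that the two sides of this relation are the only factorizations of their element, and this bounds the other two invariants from below. Section \ref{sec2} contains notation and standard facts, with proofs, and Section \ref{sec3} contains the argument. Section \ref{sec4} is an independent supplement. There we reprove the other theorem of that paper, \cite[Theorem 6.6]{BGG}, and answer the open problem with which the paper ends. Earlier work is discussed in more detail within each section.

\section{Preliminaries}\label{sec2}

We follow the notation of \cite{BGG,GH}. In particular, $\N_0=\N\cup\{0\}$, the supremum of the empty set is $0$, and monoids are commutative and cancellative.

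\smallskip
\centerline{\it From now on, $S$ denotes an atomic monoid.}
\smallskip

Let $S^\times$ be the group of units, $S_{\red}=S/S^\times$, and $\mathcal A(S)$ the set of atoms. We write $\mathcal F(P)$ for the free abelian monoid on a set $P$. Put $\mathsf Z(S)=\mathcal F(\mathcal A(S_{\red}))$, and let $\pi\colon\mathsf Z(S)\to S_{\red}$ be the evaluation map. Then $\mathsf Z(a)=\pi^{-1}(aS^\times)$ is the set of factorizations of $a\in S$. The length $|z|$ counts the atoms of $z\in\mathsf Z(S)$ with multiplicity, and the distance of $z,z'\in\mathsf Z(S)$ is
\[
\mathsf d(z,z')=\max\{|g^{-1}z|,\,|g^{-1}z'|\},\qquad\text{where } g=\gcd(z,z').
\]
Divisibility between factorizations is always meant in $\mathsf Z(S)$. The following invariants depend only on $S_{\red}$, so we state the definitions for reduced $S$. Each is the least $N\in\N_0\cup\{\infty\}$ with the indicated property.
\begin{itemize}
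\item $\mathsf c(S)$: any two factorizations of an element $a$ are joined by an {\it $N$-chain}, that is, a finite sequence in $\mathsf Z(a)$ whose consecutive terms have distance at most $N$.
\item $\omega(S)$: if an atom divides a product $a_1\cdots a_n$ of elements of $S$, then it divides a subproduct with at most $N$ factors.
\item $\mathsf t(S)$: if an atom $u$ divides $a\in S$ and $z\in\mathsf Z(a)$, then there is a $z'\in\mathsf Z(a)$ with $u\mid z'$ and $\mathsf d(z,z')\le N$.
\end{itemize}
The next lemma is well known (see \cite[Section 1.6]{GH} and \cite[Theorem 3.6]{GHa}).

\begin{lemma}\label{standard}
We have $\mathsf c(S)\le\mathsf t(S)$. If $S$ is not factorial, then $\omega(S)\le\mathsf t(S)$.
\end{lemma}

\begin{proof}
Let $S$ be reduced and put $N=\mathsf t(S)$. We join $z,z'\in\mathsf Z(a)$ by an $N$-chain, using induction on $|z'|$. If $z'=1$, then $z=1$. Otherwise pick an atom $u\mid z'$ and a $z''\in\mathsf Z(a)$ with $u\mid z''$ and $\mathsf d(z,z'')\le N$. Join $u^{-1}z''$ to $u^{-1}z'$ by induction, and multiply this chain by $u$.

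If $S$ is not factorial, then $N\ge\mathsf c(S)\ge1$. Let an atom $u$ divide $a=a_1\cdots a_n$, and let $z\in\mathsf Z(a)$ be a product of factorizations of the $a_\nu$. If $u\mid z$, then $u$ divides some $a_\nu$. Otherwise choose $z'\in\mathsf Z(a)$ with $u\mid z'$ and $\mathsf d(z,z')\le N$, and put $g=\gcd(z,z')$. Then $u$ divides $\pi(g^{-1}z')=\pi(g^{-1}z)$, and the at most $N$ atoms of $g^{-1}z$ come from at most $N$ of the $a_\nu$.
\end{proof}

\noindent{\bf Direct factors.} Suppose that $S=H\times H'$. Then $H$ is atomic, $\mathsf Z(S)=\mathsf Z(H)\times\mathsf Z(H')$, and both divisibility and factorization take place componentwise. Hence
\begin{equation}\label{factor}
\mathsf c(H)\le\mathsf c(S)\qquad\text{and}\qquad\omega(H)\le\omega(S).
\end{equation}
Let $P$ be a set of representatives of the primes of $S$, and let $T$ consist of the elements divisible by no prime. Separating prime from non-prime atoms gives $S=\mathcal F(P)\times T$ (see \cite[Theorem 1.2.3]{GH}). All factorizations of an element have the same component in $\mathcal F(P)$, and therefore
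\begin{equation}\label{primes}
\mathsf t(S)=\mathsf t(T).
\end{equation}

\section{The tame degree}\label{sec3}

\begin{definition}
Let $\sigma$ be a set of pairs $(x,y)\in\mathsf Z(S)\times\mathsf Z(S)$ with $\pi(x)=\pi(y)$.
\begin{enumerate}
\item A {\it $\sigma$-step} leads from $wx$ to $wy$ or from $wy$ to $wx$, where $(x,y)\in\sigma$ and $w\in\mathsf Z(S)$.
\item $\sigma$ is a {\it presentation} of $S$ if any two factorizations of the same element are joined by a finite, possibly empty, sequence of $\sigma$-steps. It is {\it minimal} if no proper subset is a presentation.
\item A minimal presentation $\sigma$ is {\it generic} if, for each $(x,y)\in\sigma$, every atom of $S_{\red}$ divides $xy$.
\end{enumerate}
\end{definition}

The notion comes from the generic lattice ideals of Peeva and Sturmfels \cite{PS}, who proved that these have a unique minimal system of binomial generators (see \cite{OV} for another proof). The proof of Theorem \ref{main} in \cite{BGG} begins by establishing this uniqueness for monoids, using the construction of minimal presentations from $\mathcal R$-classes and an infinite descent. It then determines the minimal factorizations of the multiples of an atom with the help of \cite{GO}, and computes $\omega(S)$ from them. It obtains $\mathsf c(S)$ from the formula of \cite{CGLPR}, and $\mathsf t(S)$ from a minimal element at which the tame degree is attained. We need none of these tools.

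Two ideas below are taken from earlier work. Assertion $(*)$ is the elementary observation underlying $\mathcal R$-classes \cite[Chapter 9]{RG}. The substitution that opens the proof of Proposition \ref{generic} is applied in \cite{BGG} to minimal factorizations. Applying it to an arbitrary factorization bounds the tame degree at once. The statement of the following lemma is contained in \cite[Proposition 5.5 and its proof]{BGG}; we prove it by a direct argument.

\begin{lemma}\label{two}
Let $S$ be reduced, $\sigma$ a generic presentation, $(x,y)\in\sigma$ and $a=\pi(x)$. Then $x$ and $y$ are coprime and distinct from $1$, and $\mathsf Z(a)=\{x,y\}$.
\end{lemma}

\begin{proof}
Put $\tau=\sigma\setminus\{(x,y)\}$, and write $z\approx z'$ if $z$ and $z'$ are joined by $\tau$-steps. Since $\sigma$ is minimal, we have $x\not\approx y$. In particular $x\ne y$, so $a\ne1$ and $x,y\ne1$. We claim:
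\[
\text{if } z,z'\in\mathsf Z(a)\text{ have an atom } u \text{ in common, then } z\approx z'. \tag{$*$}
\]
Indeed, $u^{-1}z$ and $u^{-1}z'$ are joined by $\sigma$-steps in $\mathsf Z(u^{-1}a)$. None of these steps uses $(x,y)$, because $a$ does not divide $u^{-1}a$. Multiplying by $u$ gives $(*)$, and it follows that $x$ and $y$ are coprime.

Suppose that a $\tau$-step joins two elements $z,z'\in\mathsf Z(a)$. By genericity, every atom occurs in $z$ or in $z'$. So each of $x$ and $y$ shares an atom with $z$ or $z'$, and $(*)$ gives $x\approx z\approx y$, a contradiction. Hence every $\sigma$-step in $\mathsf Z(a)$ joins $wx$ and $wy$ for some $w$, and $a=\pi(w)a$ forces $w=1$. As $\mathsf Z(a)$ is connected by $\sigma$-steps, it equals $\{x,y\}$.
\end{proof}

\begin{proposition}\label{generic}
Let $\sigma$ be a generic presentation of $S$, and let $N=\sup\{|x|,|y| \mid (x,y)\in\sigma\}$. Then
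\[
\mathsf t(S)\le N\le\min\{\mathsf c(S),\omega(S)\}.
\]
\end{proposition}

\begin{proof}
We may take $S$ to be reduced. Let an atom $u$ divide $a\in S$, and let $z\in\mathsf Z(a)$ with $u\nmid z$. Since $a$ also has a factorization containing $u$, some $\sigma$-step starts at $z$, say from $z=wx$ to $z'=wy$. From $u\mid xy$ and $u\nmid x$ we get $u\mid z'$, and clearly $\mathsf d(z,z')\le N$. Thus $\mathsf t(S)\le N$.

Now let $(x,y)\in\sigma$ and $a=\pi(x)$. By Lemma \ref{two}, $x$ and $y$ are coprime and are the only factorizations of $a$, so $\mathsf c(S)\ge\mathsf d(x,y)=\max\{|x|,|y|\}$. An atom $u$ of $y$ divides $a$, the product of the atoms of $x$. If $u$ divided a subproduct omitting an atom $v$ of $x$, then $a$ would have a factorization containing both $u$ and $v$, which is neither $x$ nor $y$. Thus $\omega(S)\ge|x|$, and $\omega(S)\ge|y|$ by symmetry.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{BGG}}]\label{main}
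Let $S$ be atomic, and let $T$ be the submonoid of elements divisible by no prime of $S$. Assume that $T\ne T^\times$, that $T=\coprod_{i\in I}T_i$, and that for some $i^*\in I$ the monoid $T_{i^*}$ has a generic presentation and satisfies $\mathsf t(T_{i^*})=\mathsf t(T)$. Then $\mathsf c(S)=\omega(S)=\mathsf t(S)$.
\end{theorem}

\begin{proof}
The monoid $H=T_{i^*}$ is a direct factor of $S=\mathcal F(P)\times T$. By \eqref{primes}, Proposition \ref{generic} and \eqref{factor},
\[
\mathsf t(S)=\mathsf t(H)\le\min\{\mathsf c(H),\omega(H)\}\le\min\{\mathsf c(S),\omega(S)\}.
\]
Since $T\ne T^\times$, the monoid $S$ is not factorial, and Lemma \ref{standard} gives $\max\{\mathsf c(S),\omega(S)\}\le\mathsf t(S)$.
\end{proof}

\begin{remarks}
1. The proof also identifies the common value in Theorem \ref{main}. It is the largest length of a side of a relation in the generic presentation of $T_{i^*}$.

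2. The uniqueness of a generic presentation $\sigma$ is a by-product. If $(x,y)\in\sigma$, then by Lemma \ref{two} every presentation must provide a step between $x$ and $y$. These are coprime, so every presentation contains $(x,y)$ or $(y,x)$.
\end{remarks}

\section{Unions of sets of lengths}\label{sec4}

\begin{definition}
Let $S\subset(\N_0,+)$ be a numerical monoid with atoms $n_1,\ldots,n_t$, where $1<n_1<\ldots<n_t$. Thus $\gcd(n_1,\ldots,n_t)=1$ and $t\ge2$.
\begin{enumerate}
\item For $k\in\N$, let $\mathcal V_k(S)$ be the set of all $l\in\N$ such that some sum of $k$ atoms equals a sum of $l$ atoms.
\item Put $A=\{n_t-n_i\mid 1\le i\le t\}$ and $B=\{n_i-n_1\mid 1\le i\le t\}$. Let $M\subset\N_0$ be the monoid generated by $A\cup B$, and put $D=n_t-n_1$ and $d=\gcd(n_2-n_1,\ldots,n_t-n_{t-1})$.
\end{enumerate}
\end{definition}

We keep this notation for the whole section. Note that $\gcd(M)=d$, so $M$ contains all but finitely many elements of $d\N_0$.

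By \cite[Theorem 6.6]{BGG}, the sets $\mathcal V_k(S)$ are eventually arithmetical progressions with difference $d$, and obey the limit formula below, provided that $dn_1$ is a sum of elements of $B$ and $dn_t$ is a sum of elements of $A$. The proof there uses a structure theorem for sets of lengths and a result of \cite{FG}. The authors ask which numerical monoids have unions that are eventually arithmetical progressions. It is shown in \cite{GMV} that the sets of distances of the $\mathcal V_k(S)$ are eventually periodic in $k$. Moskowitz and O'Neill \cite{MO} describe the sets of lengths of large elements by means of the two monoids generated by $A$ and by $B$. For unions, the single monoid $M$ plays this role. The pigeonhole argument in the next lemma is classical in the study of iterated sumsets (compare \cite{Na}).

\begin{lemma}\label{member}
Let $l\ge k\ge D$. Then $l\in\mathcal V_k(S)$ if and only if $kn_t-ln_1\in M$.
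\end{lemma}

\begin{proof}
Write each of $k$ atoms as $n_t$ minus an element of $A$, and each of $l$ atoms as $n_1$ plus an element of $B$. This shows that $l\in\mathcal V_k(S)$ if and only if $h=kn_t-ln_1$ is a sum of $k$ terms from $A$ and $l$ terms from $B$. In that case $h\in M$.

Conversely, let $h\in M$. Write $h$ as $qD$, with $q\in\N_0$, plus $p$ terms from $A\cup B$, where $p$ is minimal. Any $D$ integers have a nonempty subsum divisible by $D$, so $p<D\le k\le l$. Also $q\le k$, because $h\le kD$. Hence the $p$ terms fit into the $k$ places for $A$ and the $l$ places for $B$, leaving $k+l-p\ge q$ places free. As $0,D\in A\cap B$, we can fill these with $q$ copies of $D$ and with zeros.
\end{proof}

\begin{theorem}\label{unions}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $dn_1\in M$.
\item[(b)] $\mathcal V_k(S)$ is an arithmetical progression with difference $d$ for all $k\ge Dn_t/n_1$.
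\item[(c)] $\mathcal V_k(S)$ is an arithmetical progression for all sufficiently large $k$.
\end{enumerate}
Whether or not they hold, we have
\[
\lim_{k\to\infty}\frac{|\mathcal V_k(S)|}{k}=\frac1d\Bigl(\frac{n_t}{n_1}-\frac{n_1}{n_t}\Bigr).
\]
\end{theorem}

\begin{proof}
All atoms are congruent to $n_1$ modulo $d$, and $\gcd(n_1,d)=1$. Therefore
\[
\mathcal V_k(S)\subset W_k=\{l\in k+d\Z\mid kn_1/n_t\le l\le kn_t/n_1\}.
\]
Let $k\ge Dn_t/n_1$, so that all elements of $W_k$ are at least $D$. Since $l\in\mathcal V_k(S)$ is equivalent to $k\in\mathcal V_l(S)$, Lemma \ref{member} yields
\begin{equation}\label{formula}
\mathcal V_k(S)=\{l\in W_k\mid l\ge k,\ kn_t-ln_1\in M\}\cup\{l\in W_k\mid l\le k,\ ln_t-kn_1\in M\}.
\end{equation}
For $l\in W_k$, both $kn_t-ln_1$ and $ln_t-kn_1$ lie in $d\N_0$. Thus $|W_k\setminus\mathcal V_k(S)|\le2\,|d\N_0\setminus M|$, which proves the limit formula.

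(a) $\Rightarrow$ (b). Along with $dn_1$, the monoid $M$ contains $dn_t=dn_1+dD$. By \eqref{formula}, moving an element $l\ne k$ of $\mathcal V_k(S)$ by $d$ towards $k$ gives another element of $\mathcal V_k(S)$.

(b) $\Rightarrow$ (c). This is clear.

(c) $\Rightarrow$ (a). Let $k$ be a large multiple of $n_1$. By \eqref{formula}, $\mathcal V_k(S)$ contains $k$, $k+d$ and $l=kn_t/n_1$. So its difference is $d$, and it contains $l-d\ge k$. Lemma \ref{member} now gives $dn_1=kn_t-(l-d)n_1\in M$.
\end{proof}

\begin{remarks}
1. The first of the two hypotheses of \cite[Theorem 6.6]{BGG} already implies (a). So that theorem follows, and its second hypothesis can be dropped. The limit formula is known in greater generality (see \cite{GG}). We are not aware of an earlier statement of criterion (a).

2. For $S=\langle3,10,11\rangle$ we have $M=\N_0$, so (a) holds although $dn_1=3$ is not a sum of elements of $B=\{0,7,8\}$. For $S=\langle4,10,21\rangle$ we have $dn_1=4\notin M=\langle6,11\rangle$, so (a) fails. This agrees with the computations for these two monoids in \cite{GMV} and \cite[Remarks 6.7]{BGG}, respectively.
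\end{remarks}

\end{document}
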